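\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[$K3$ surfaces via determinantal space curves]{$K3$ surfaces in infinitely many genera via determinantal space curves}
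\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q\geq 4$ prime to $3$, we prove a structure theorem for polarized $K3$ surfaces of genus $g=2(q-1)(q+4)$. The moduli space $\F_g$ is birational to a component of the moduli space of curves $\Gamma\subseteq\PP^3$ which are defined by a $(q+2)\times(q+1)$ matrix of linear forms and satisfy $\omega_\Gamma^{3}\cong\OO_\Gamma(4q-6)$. The $K3$ surface is recovered as a space of linear complexes on $\Gamma$. Except for $g=48$, these are genera in which $\F_g$ is of general type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_g$ be the moduli space of primitively polarized complex $K3$ surfaces $(S,H)$ with $H^2=2g-2$. The period map describes $\F_g$ in every genus, but concrete algebraic descriptions are scarce. Mukai \cite{M2}, \cite{M3}, \cite{M4}, \cite{M5} described the general $K3$ surface for $g\leq 13$ and $g=16,18,20$, in most cases as the zero locus of a section of a vector bundle. Models in genus $15$ and $21$, based on quiver representations, have appeared recently \cite{Me}, \cite{QR}. In all these genera $\F_g$ is unirational. By Gritsenko, Hulek and Sankaran \cite{GHS}, the space $\F_g$ is of general type for $g\geq 63$, so a structure theorem in high genus cannot depend on free parameters.

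What one can hope for in high genus is an identification of $\F_g$ with a moduli space of simpler objects. Hassett \cite{H} found an infinite series of such identifications, with divisors of special cubic fourfolds. These divisors are defined by Hodge theory. Nuer \cite{Nu} and Farkas--Verra \cite{FV1}, \cite{FV2} turned them into concrete descriptions in genus $14$ and $22$. Here we give a different infinite series, in which $\F_g$ is described by a single linear equivalence on a space curve.

We fix throughout an integer $q\geq4$ prime to $3$ and set
$$g:=2(q-1)(q+4)=48,\ 72,\ 132,\ 168,\ 252,\ 300,\ \ldots$$
By a \emph{determinantal curve} we mean a one-dimensional scheme $\Gamma\subseteq\PP^3$ defined by the maximal minors of a $(q+2)\times(q+1)$ matrix of linear forms having rank at least $q$ everywhere. Such a curve is a local complete intersection, with
$$\deg(\Gamma)=\binom{q+2}{2}\quad\text{and}\quad p_a(\Gamma)=1+\frac{(q+1)(q+2)(2q-3)}{6}.$$
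In particular $\omega_\Gamma^3$ and $\OO_\Gamma(4q-6)$ have the same degree, and we may ask that
\begin{equation}\label{relation}
\omega_\Gamma^{3}\cong\OO_\Gamma(4q-6).
\end{equation}
Classical invariant theory supplies one solution. View $\PP^3$ as the space of binary cubics $f$, and let $\Gamma_J$ be the scheme of those $f$ for which the Jacobian $J(f,h)$ vanishes for some nonzero binary form $h$ of degree $q$. It is a multiple structure on the twisted cubic, and it satisfies (\ref{relation}) because $f^q$ is proportional to $h^3$ on it. Our main result identifies the deformations of $\Gamma_J$ which preserve (\ref{relation}).

\begin{theorem}\label{main1}
The locus of determinantal curves satisfying (\ref{relation}) has a unique irreducible component containing $\Gamma_J$. The quotient $\mathfrak K_q$ of this component by $PGL(4)$ is birational to $\F_g$.
\end{theorem}

Both directions of this correspondence are algebraic constructions. A determinantal curve carries the two line bundles $\OO_\Gamma(1,0):=\OO_\Gamma(1)$ and $\OO_\Gamma(0,1):=\omega_\Gamma(2-q)$. We denote by $\cM(\Gamma)$ the moduli space of complexes
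\begin{equation}\label{complex}
\OO_\Gamma(-1,0)^{\oplus q}\longrightarrow\OO_\Gamma^{\oplus(q+3)}\longrightarrow\OO_\Gamma(0,1)^{\oplus3}
\end{equation}
having only scalar endomorphisms. It is a moduli space of pairs of matrices of linear forms.

\begin{theorem}\label{main2}
Let $[S,H]\in\F_g$ be very general and let $\Gamma$ be the associated curve. Then $S$ is isomorphic to an open subspace of $\cM(\Gamma)$. Outside a curve, the points of $S$ correspond to short exact sequences (\ref{complex}).
\end{theorem}

The relevant component of $\cM(\Gamma)$ is characterized in terms of $\Gamma$ alone in Proposition \ref{torelli}. The space $\mathfrak K_q$ has codimension $2q^2+6q-30$ in the moduli space of determinantal curves, whereas (\ref{relation}) is expected to impose $p_a(\Gamma)$ conditions. The two numbers agree for $q=4,5$, and for $q\geq7$ the component has excess dimension.

\begin{corollary}\label{small}
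\begin{enumerate}
\item $\F_{48}$ is birational to a component, of the expected dimension, of the moduli space of determinantal curves of degree $15$ and arithmetic genus $26$ with $\omega_\Gamma^3\cong\OO_\Gamma(10)$.
\item $\F_{72}$, which is of general type, is birational to a component, of the expected dimension, of the moduli space of determinantal curves of degree $21$ and arithmetic genus $50$ with $\omega_\Gamma^3\cong\OO_\Gamma(14)$.
\end{enumerate}
\end{corollary}

Curves are treated as schemes throughout. We do not prove that the general curve of $\mathfrak K_q$ is smooth or reduced, nor that (\ref{relation}) has no other components of solutions.

\vskip 4pt

We now outline the proof. A very general $K3$ surface of genus $g$ carries rigid bundles $E_1,E_2,E_3$ of ranks $q$, $q+3$ and $3$, such that the composition map
$$\Hom(E_1,E_2)\otimes\Hom(E_2,E_3)\longrightarrow\Hom(E_1,E_3)$$
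has the shape $\CC^4\otimes\CC^{q+1}\to\CC^{q+2}$. This tensor is the matrix defining $\Gamma$, and the fibres of the three bundles give the complexes (\ref{complex}). When $S$ becomes elliptic with a section, the tensor vanishes and its first derivative is the Jacobian $J$ (Section 4). The surface is reconstructed from the tensor in Section 5. It remains to see that (\ref{relation}) has no further solutions near $\Gamma_J$. In Section 3 we reduce this to a calculation with residues. The calculation degenerates exactly twice, producing the representations $\Sym^8$ and $\Sym^{12}$ of $SL(2)$. These are also the spaces of Weierstrass coefficients of an elliptic $K3$ surface.

The use of rigid bundles and of the maps between them to describe $K3$ surfaces is due to Mukai, and \cite{M5}, \cite{Me}, \cite{QR} are the closest precedents of our construction. Mukai's program, see \cite{Fe}, also reconstructs $S$ from a curve. There the curve moves in $|H|$, while ours depends only on $(S,H)$. Schemes defined by an identity $f^q=h^p$ were studied by Fantechi, G\"ottsche and van Straten \cite{FGS}, in connection with multiplicities of rational curves.

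\section{Determinantal curves and tensors}

Let $V,W,U$ be vector spaces of dimensions $4$, $q+1$, $q+2$, and set
$$\mathbf G:=GL(V)\times GL(W)\times GL(U).$$
Projective spaces parametrize lines. A tensor $t\in\Hom(V\otimes W,U)$ defines the scheme
$$\Gamma_t:=\bigl\{([f],[h]):t(f,h)=0\bigr\}\subseteq\PP(V)\times\PP(W).$$
Let $\cT$ be the open set of tensors such that $\dim\Gamma_t=1$ and $t(f,\cdot)$ has rank at least $q$ for all $f\neq0$. For $t\in\cT$, the map $t$ is surjective and $\Gamma_t$ is a complete intersection of $q+2$ divisors of type $(1,1)$. Thus $\omega_{\Gamma_t}=\OO_{\Gamma_t}(q-2,1)$, and the formulas for the degree and genus follow. The Koszul complex gives
$$H^0(\OO_{\Gamma_t})=\CC,\quad H^0(\OO_{\Gamma_t}(1,0))=V^\vee,\quad H^0(\OO_{\Gamma_t}(0,1))=W^\vee,\quad H^0(\mathcal I_{\Gamma_t}(1,1))=U^\vee.$$

The first projection maps $\Gamma_t$ isomorphically onto a determinantal curve in $\PP(V)$. Conversely, by the Hilbert--Burch theorem, a determinantal curve determines its matrix up to $GL(W)\times GL(U)$. Projective equivalence classes of determinantal curves are therefore the same as $\mathbf G$-orbits in $\cT$. All quotients below are understood birationally.

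Condition (\ref{relation}) says that $L:=\OO(q,-3)$ is trivial on $\Gamma_t$. We set
$$\cZ:=\bigl\{t\in\cT:L|_{\Gamma_t}\cong\OO_{\Gamma_t}\bigr\},$$
with its reduced structure. It is an open subset of the closed locus $\{h^0(\Gamma_t,L)>0\}$. Over $\cZ$, the bundle $L$ on the universal curve is a pull-back from the base.

Now let $V,W,U$ be the spaces of polynomials in $z$ of degree at most $3$, $q$ and $q+1$. The \emph{Jacobian} is the $SL(2)$-equivariant tensor
$$J(f,h):=qf'h-3fh'=fh\cdot\frac{d}{dz}\log\frac{f^q}{h^3}.$$
For nonzero $f$ and $h$, it vanishes if and only if $f^q/h^3$ is constant. Since $q$ is prime to $3$, this means that $f$ and $h$ are, up to scalars, powers of the same linear binary form. Hence $J\in\cT$.

\section{Deformations of the Jacobian}

The purpose of this section is the following bound.

\begin{theorem}\label{tangent}
One has $J\in\cZ$ and $\dim T_J\cZ\leq\dim\mathbf G+17$.
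\end{theorem}

Let $\cP=\CC[f_1,f_2,f_3]$ be the coordinate ring of the chart $\{f(0)\neq0\}$ of $\PP(V)$, where $f=1+f_1z+f_2z^2+f_3z^3$. We give $f_i$ weight $i$. The translations $f(z)\mapsto f(z+c)$ induce a derivation $\partial:\cP_{m-1}\to\cP_m$. It is injective in positive weight, since the polar divisor of a translation invariant function is translation invariant. For $\mu\in\mathbb Q$ we write
$$f^\mu=\sum_{m\geq0}c_m(\mu)z^m,\qquad c_m(\mu)\in\cP_m,$$
and we set $\nu:=q/3$.

\begin{lemma}\label{residues}
The classes of $c_m(\nu)$ and $c_m(\nu+1)$ in $\cP_m/\partial\cP_{m-1}$ are nonzero for $m\geq2$. They are linearly independent for $m=6$ and for $m\geq8$.
\end{lemma}

\begin{proof}
Take $f=(z^2-1)(1+sz)$. The substitution $f_i\mapsto f^{(i)}(z)/(i!f(z))$ turns an element of $\cP$ into a rational function of $z$, and turns $\partial$ into $d/dz$. The residue at $z=1$ therefore defines a linear map $\cP/\partial\cP\to\CC[[s]]$. Let $R_m(\mu)$ be the image of $2^mc_m(\mu)$. Then
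$$\sum_mR_m(\mu)u^m=\Res_{z=1}\Bigl(\frac{f(z+2u)}{f(z)}\Bigr)^\mu=\Res_{y=1}\Bigl(\frac{f(y+u)}{f(y-u)}\Bigr)^\mu.$$
Here we expand in $u$ before taking residues, so that the shift $z=y-u$ changes each coefficient by a derivative. From now on $\mu\in\{\nu,\nu+1\}$; in particular $2\mu\notin\mathbb Z$.

We first treat the quadratic factor of $f$. Set
$$Y:=\Bigl(\frac{(y+u)^2-1}{(y-u)^2-1}\Bigr)^\mu,\qquad\Res_{y=1}\bigl(y^jY\bigr)=\sum_kM^{(j)}_ku^k,\qquad M_k:=M_k^{(0)}.$$
The function $Y$ satisfies the equations
\begin{gather*}
(y^2+u^2-1)Y_y+2uyY_u=4\mu uY,\qquad(y^2+u^2-1)Y_u+2uyY_y=4\mu yY,\\
y(y^2-u^2-1)Y_y+u(y^2-u^2+1)Y_u=0.
\end{gather*}
Taking residues and integrating by parts in $y$, we obtain respectively
\begin{gather*}
(k-1)M^{(1)}_k=2\mu M_{k-1},\qquad kM^{(2)}_k-kM_k+(k-4)M_{k-2}=4\mu M^{(1)}_{k-1},\\
(k-3)M^{(2)}_k=(k-3)M_{k-2}-(k+1)M_k.
\end{gather*}
Eliminating $M^{(1)}$ and $M^{(2)}$ gives, for $k\geq4$,
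\begin{equation}\label{recursion}
M_k=\frac{(k-3)\bigl((k-2)^2-4\mu^2\bigr)}{k(k-1)(k-2)}\,M_{k-2}.
\end{equation}
Since $M_2=\Res_{y=1}\bigl(8\mu^2y^2/(y^2-1)^2\bigr)=2\mu^2$, we have $M_k\neq0$ for all even $k\geq2$.

The linear factor of $f$ multiplies $Y$ by
\begin{multline*}
\Bigl(\frac{1+s(y+u)}{1+s(y-u)}\Bigr)^\mu=1+2\mu u\,s+\bigl(2\mu^2u^2-2\mu uy\bigr)s^2\\
+\Bigl(2\mu uy^2-4\mu^2u^2y+\frac{4\mu^3+2\mu}{3}u^3\Bigr)s^3+\cdots.
\end{multline*}

Suppose that $m$ is even. The constant term of $R_m(\mu)$ is $M_m\neq0$. For $m\geq4$, the coefficient of $s^2$ is $2\mu^2M_{m-2}-2\mu M^{(1)}_{m-1}=2\mu^2\frac{m-4}{m-2}M_{m-2}$. By (\ref{recursion}), its ratio to the constant term equals
\begin{equation}\label{even}
\frac{2m(m-1)(m-4)}{m-3}\cdot\frac{\mu^2}{(m-2)^2-4\mu^2}.
\end{equation}

Suppose that $m=k+1$ is odd. The coefficient of $s$ in $R_m(\mu)$ is $2\mu M_k\neq0$. For $k\geq4$, the coefficient of $s^3$ is $2\mu M^{(2)}_k-4\mu^2M^{(1)}_{k-1}+\frac{4\mu^3+2\mu}{3}M_{k-2}$. Its ratio to the coefficient of $s$ equals
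\begin{equation}\label{odd}
-\frac{k+1}{k-3}+\frac{2k(k-1)}{3(k-3)}\cdot\frac{2(k-2)+(k-8)\mu^2}{(k-2)^2-4\mu^2}.
\end{equation}

Both ratios are fractional linear functions of $\mu^2$. The function (\ref{even}) is nonconstant for $m\geq6$. The function (\ref{odd}) is nonconstant unless
$$(k-8)(k-2)^2+8(k-2)=(k-2)(k-4)(k-6)$$
vanishes, that is, unless $m=5$ or $m=7$. As $\nu^2\neq(\nu+1)^2$, the series $R_m(\nu)$ and $R_m(\nu+1)$ are not proportional when $m=6$ or $m\geq8$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{tangent}.}
Denote by $f(\infty)$ and $h(\infty)$ the coefficients of $z^3$ in $f$ and of $z^q$ in $h$. The curve $\Gamma_J$ is covered by the affine open sets $\Gamma^0=\{f(0)\neq0\}$ and $\Gamma^\infty=\{f(\infty)\neq0\}$. On these sets $L$ is generated by $f(0)^q/h(0)^3$ and by $f(\infty)^q/h(\infty)^3$ respectively.

We compute the transition function on the first order deformation of $\Gamma_J$ given by $J=\eps\delta$, where $\delta\in\Hom(V\otimes W,U)$. Let $R$ be the ring of the overlap of the two charts on this deformation. Choose a lift $a\in R$ of the common root of $f$ and $h$, and set $w=1/(z-a)$. Then
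$$\frac{f^q}{h^3}=\frac{f(\infty)^q}{h(\infty)^3}\,(1+N),$$
where $N\in wR[w]$ has nilpotent coefficients. The $z$-derivative of $\log(1+N)$ is $\eps\delta(f,h)/(fh)$. Hence $N=\eps P_\delta$, where $P_\delta(z)$ is the primitive of $\delta(f,h)/(fh)$ vanishing at $z=\infty$. The transition function is thus $1+\eps P_\delta(0)$. It follows that $J\in\cZ$, and that $T_J\cZ$ lies in the kernel of the obstruction map
$$\kappa:\Hom(V\otimes W,U)\longrightarrow H^1(\Gamma_J,\OO_{\Gamma_J}),\qquad\kappa(\delta)=[P_\delta(0)].$$
This map is $SL(2)$-equivariant, since $J$ is invariant. As
$$4(q+1)(q+2)-\dim\mathbf G-17=2q^2+6q-30,$$
we have to show that $\kappa$ has rank at least $2q^2+6q-30$.

On $\Gamma^0$ we normalize $f(0)=h(0)=1$. Since $J(f,h)$ has degree at most $q+1$, it vanishes if and only if $h\equiv f^\nu$ modulo $z^{q+3}$, and then $h=f^\nu$ as power series. Therefore
$$\OO(\Gamma^0)=\cP/I,\qquad I=\bigl(c_{q+1}(\nu),c_{q+2}(\nu)\bigr).$$
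The two generators form a regular sequence, and $\partial I\subseteq I$. We have $I_m=0$ for $m\leq q$, while $I_{q+1},I_{q+2},I_{q+3}$ have dimensions $1,2,3$. As $\partial$ is injective, the image of $I_m$ in $\cP_m/\partial\cP_{m-1}$ has dimension at most $1$ for $q<m\leq q+3$.

For $2\leq m\leq q+3$, consider the tensors
$$\delta(f,h)=\lambda_1fh^{(m)}+\lambda_2(fh)^{(m)},\qquad(\lambda_1,\lambda_2)\in\CC^2.$$
They commute with translations and are highest weight vectors of weight $2m-2$ for $SL(2)$. If $r_m$ is the rank of the map $(\lambda_1,\lambda_2)\mapsto\kappa(\delta)$, then the image of $\kappa$ contains $r_m$ copies of $\Sym^{2m-2}$.

For such a tensor $\delta$, the function $P_\delta(0)$ is homogeneous of weight $m-1>0$. By translation invariance,
$$\partial\bigl(P_\delta(0)\bigr)=P_\delta'(0)=m!\bigl(\lambda_1c_m(\nu)+\lambda_2c_m(\nu+1)\bigr).$$
All weights occurring in $\OO(\Gamma^\infty)$ are nonpositive. Hence $\kappa(\delta)=0$ forces $P_\delta(0)$ to be regular on $\Gamma^0$. Since $\Gamma_J$ has no embedded points, this implies
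$$\lambda_1c_m(\nu)+\lambda_2c_m(\nu+1)\in\partial\cP_{m-1}+I_m.$$
Let $d_m$ be the dimension of the span of the two classes in Lemma \ref{residues}. We have shown that $r_m\geq d_m$ for $m\leq q$, and that $r_m\geq d_m-1$ for $q<m\leq q+3$. By the lemma,
\begin{align*}
\mathrm{rk}(\kappa)&\geq\sum_{m=2}^q(2m-1)+\sum_{\substack{6\leq m\leq q+3\\ m\neq7}}(2m-1)\\
&=(q^2-1)+\bigl((q+3)^2-38\bigr)=2q^2+6q-30.
\end{align*}
This completes the proof.\hfill$\Box$

\section{The tensor of a $K3$ surface}

Set $n:=g-1=2q^2+6q-9$. We write $(r,c,s)$ for the Mukai vector $(r,cH,s)$. It is \emph{spherical} if $rs=nc^2+1$, and its slope is $c/r$. Two spherical vectors satisfy
$$\chi(v,v')=\frac{n(rc'-r'c)^2+r^2+r'^2}{rr'}.$$
Let $a_1$ and $a_3\in\{1,2\}$ be the integers with $qa_3-3a_1=1$, and put $a_2:=a_1+a_3$. The fractions
$$\mu_1:=\frac{a_1}{q}\ <\ \mu_2:=\frac{a_2}{q+3}\ <\ \mu_3:=\frac{a_3}{3}$$
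are pairwise Farey neighbours. We have $n\equiv-1$ modulo $3$ and $n\equiv-9$ modulo both $q$ and $q+3$. Moreover $3a_1\equiv-1$ modulo $q$ and $3a_2\equiv-1$ modulo $q+3$. So there are spherical vectors $v_1,v_2,v_3$ with these slopes and with ranks $q$, $q+3$, $3$. The formula above yields
\begin{equation}\label{chi}
\chi(v_1,v_2)=4,\qquad\chi(v_2,v_3)=q+1,\qquad\chi(v_1,v_3)=q+2.
\end{equation}

We first realize these vectors on an elliptic $K3$ surface $\pi:S_0\to\PP^1$ whose Picard group is generated by a section $\Sigma$ and a fibre $F$. All fibres are integral, and $H=\Sigma+(n+1)F$ is a polarization of genus $g$.

\begin{lemma}\label{elliptic}
There are simple rigid bundles $E_1,E_2,E_3$ on $S_0$ with $v(E_i)=v_i$, such that
\begin{gather*}
R\pi_*\mathcal Hom(E_1,E_2)=\OO(3),\qquad R\pi_*\mathcal Hom(E_2,E_3)=\OO(q),\\
R\pi_*\mathcal Hom(E_1,E_3)=\OO(q+1).
\end{gather*}
They fit into an exact sequence $0\to E_1(3F)\to E_2\to E_3(-qF)\to0$.
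\end{lemma}

\begin{proof}
We use the classical construction of bundles on elliptic curves by successive extensions. Call a pair of bundles $(X,Y)$ \emph{adjacent} if, on every fibre of $\pi$, both are simple and $R\Hom(X,Y)=\CC$. By duality, the last condition is equivalent to $R\Hom(Y,X)=\CC[-1]$. The pair $(\OO,\OO(\Sigma))$ is adjacent.

Given an adjacent pair, twist $Y$ by a multiple of $F$ so that the line bundle $R^1\pi_*\mathcal Hom(Y,X)$ becomes trivial. A generator defines an extension $0\to X\to Z\to Y\to0$ which is nonsplit on every fibre. On a fibre, the long exact sequences give $R\Hom(Y,Z)=R\Hom(Z,X)=\CC[-1]$, and then $\Hom(Z,Z)=\CC$. So $(X,Z)$ and $(Z,Y)$ are adjacent. Every pair of Farey neighbours in $[0,1]$ arises from $(0,1)$ by repeatedly taking mediants. We thus obtain pairwise adjacent bundles $E_1,E_2,E_3$ with the required ranks and with fibre degrees $a_i$, where $E_2$ is an extension of $E_3$ by $E_1$.

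A bundle $E$ which is simple on all fibres has $\pi_*\mathcal End(E)=\OO$ and $R^1\pi_*\mathcal End(E)=\OO(-2)$, so it is simple and rigid. If it has rank $r$ and $c_1(E)=a\Sigma+kF$, then $v(E)^2=-2$ gives $ak\equiv a^2-1$ modulo $r$. For $E=E_i$ we also have $a^2(n+1)\equiv a^2-1$, hence $k\equiv a(n+1)$ modulo $r$. After twisting each $E_i$ by a multiple of $F$, we get $c_1(E_i)=a_iH$ and therefore $v(E_i)=v_i$. The degrees of the three line bundles, and with them the twists in the exact sequence, are now given by (\ref{chi}).
\end{proof}

Being simple and rigid with determinant a multiple of $H$, the bundles $E_i$ extend over a connected \'etale neighbourhood $\mathfrak B$ of $[S_0,H]$ in the moduli stack of polarized $K3$ surfaces. We shrink $\mathfrak B$ so that on every fibre the $E_i$ are simple, all groups $\Ext^1(E_i,E_j)$ vanish, and $\Hom(E_j,E_i)=0$ for $i<j$. Shrinking further, we trivialize the three bundles of homomorphisms:
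$$V=\Hom(E_1,E_2),\qquad W=\Hom(E_2,E_3),\qquad U=\Hom(E_1,E_3).$$
Composition defines a morphism $\mathfrak B\to\Hom(V\otimes W,U)$, written $S\mapsto t_S$. By Lemma \ref{elliptic} we have $t_{S_0}=0$, and on $S_0$ the spaces $V,W,U$ are the spaces of polynomials of Section 2.

\begin{proposition}\label{limit}
Let $\xi\in H^1(T_{S_0})$ be a first order deformation of $(S_0,H)$ to which $\OO(F)$ does not extend. The derivative of $t_S$ in the direction $\xi$ is a nonzero multiple of $J$.
\end{proposition}

\begin{proof}
Since $\xi\cup c_1(\OO(F))\neq0$, the image of $\xi$ in
$$H^1(S_0,\pi^*T_{\PP^1})=H^0(\PP^1,T_{\PP^1}\otimes R^1\pi_*\OO)=H^0(\PP^1,\OO)$$
is nonzero. Let $B\subseteq\PP^1$ be an affine line with coordinate $z$. On an affine cover of $\pi^{-1}(B)$, lift $z$ to functions $z_\alpha$ on the deformation, and write $z_\alpha-z_\beta=\eps\zeta_{\alpha\beta}$. By what we have just seen, the class $\zeta\in H^1(\pi^{-1}(B),\OO)$ is nonzero.

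Over $B$ we have an exact sequence $0\to E_1\xrightarrow{i}E_2\xrightarrow{j}E_3\to0$. The homomorphisms $E_1\to E_2$ and $E_2\to E_3$ are of the form $fi$ and $hj$ with $f,h\in\OO(B)$. They lift to the deformation, because the corresponding $\Ext^1$ groups vanish on $\pi^{-1}(B)$. The composite of two lifts has the form $\eps\tau(f,h)$, and it is independent of the lifts since $ji=0$. We obtain a $\CC$-bilinear map of sheaves
$$\tau:\OO(3)\times\OO(q)\longrightarrow\OO(q+1)$$
on $\PP^1$, which induces the derivative of $t_S$ on global sections.

Choose lifts $\tilde\imath,\tilde\jmath$ of $i,j$, and cochains with $u_\alpha-u_\beta=\zeta_{\alpha\beta}i$ and $w_\alpha-w_\beta=\zeta_{\alpha\beta}j$. Then $f(z_\alpha)\tilde\imath-\eps f'u_\alpha$ and $h(z_\alpha)\tilde\jmath-\eps h'w_\alpha$ glue to lifts of $fi$ and $hj$. Hence
$$\tau(f,h)=fh\,\tau(1,1)-f'h\,(ju_\alpha)-fh'\,(w_\alpha i),$$
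where $ju_\alpha$ and $w_\alpha i$ are independent of $\alpha$. If $ju_\alpha=0$, then $u_\alpha=ie_\alpha$ with $e_\alpha-e_\beta=\zeta_{\alpha\beta}\,\mathrm{id}_{E_1}$, and taking traces gives $\zeta=0$. So the coefficient of $f'h$ is nonzero.

The coefficients of $f'h$ and $fh'$ are the symbols of $\tau$. They are global sections of $\OO(q+1)\otimes\OO(-q-3)\otimes T_{\PP^1}=\OO$, hence constants. Thus, for some $c\neq0$, the difference $\tau-cJ$ is $\OO$-linear in $f$. It amounts to an operator $\OO(q)\to\OO(q)\otimes\omega_{\PP^1}$ of order at most one with constant symbol. The symbol vanishes because $\OO(q)$ has no connection. The operator itself then vanishes because $H^0(\omega_{\PP^1})=0$.
\end{proof}

Such directions $\xi$ exist, as $H$ and $F$ are linearly independent. Since $\cT$ is an open cone containing $J$, it follows that $t_S\in\cT$ for general $S\in\mathfrak B$.

From now on we consider surfaces $S\in\mathfrak B$ with $\Pic(S)=\mathbb ZH$ and $t_S\in\cT$, and we call them \emph{very general}. On such a surface a simple rigid bundle is stable and is determined by its Mukai vector, see \cite{M1} Proposition 3.14 and Corollary 3.5. Rank and degree being coprime, the $E_i$ are slope stable. In particular, the $\mathbf G$-orbit of $t_S$ depends only on $(S,H)$. We write $\Gamma:=\Gamma_{t_S}$.

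\begin{proposition}\label{fourterm}
Each point $([f],[h])\in\Gamma$ gives an exact sequence
$$0\longrightarrow E_1\xrightarrow{\ f\ }E_2\xrightarrow{\ h\ }E_3\longrightarrow\OO_p\longrightarrow0$$
for some $p\in S$. For $x\in S$ outside a curve, the complex of bundles on $\Gamma$
\begin{equation}\label{fibres}
E_{1,x}\otimes\OO_\Gamma(-1,0)\longrightarrow E_{2,x}\otimes\OO_\Gamma\longrightarrow E_{3,x}\otimes\OO_\Gamma(0,1)
\end{equation}
is a short exact sequence. Consequently $t_S\in\cZ$.
\end{proposition}

\begin{proof}
No fraction with denominator at most $q$ lies strictly between $\mu_1$ and $\mu_3$. By stability, a subsheaf of $E_2$ of rank at most $q$ therefore has slope at most $\mu_1$. Applying this to the image of $f$ and to its saturation, we see that $f$ is injective and that $Q:=\coker(f)$ is torsion free. A quotient of $Q$ of rank $1$ or $2$ has slope greater than $\mu_2$, hence greater than $\mu_3$. So $Q$ is slope stable, with the same rank and slope as $E_3$.

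Since $hf=0$, the map $h$ induces a nonzero map $Q\to E_3$. It is injective, with cokernel of finite length $l$. By (\ref{chi}),
$$3l=\chi(v_3,v_3-v_2+v_1)=2-(q+1)+(q+2),$$
so $l=1$. The locus in $S\times\Gamma$ where (\ref{fibres}) fails to be a short exact sequence thus has a single point over each point of $\Gamma$. For $x$ outside the image of this locus in $S$, taking determinants in (\ref{fibres}) gives $\OO_\Gamma(-q,3)\cong\OO_\Gamma$.
\end{proof}

\section{Reconstructing the $K3$ surface}

We keep $S$ very general. The reconstruction rests on the following resolution of a point.

\begin{proposition}\label{resolution}
For every $x\in S$, the evaluation maps give exact sequences
\begin{gather*}
0\to G_1\to E_3^{\oplus3}\to\OO_x\to0,\qquad0\to G_2\to E_2^{\oplus2q}\to G_1\to0,\\
0\to G_3\to E_1^{\oplus(6q-6)}\to G_2\to0.
\end{gather*}
Moreover $\Ext^1(E_2,G_1)=\Ext^1(E_1,G_2)=0$.
\end{proposition}

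The proof uses Bridgeland's stability conditions \cite{Br}, in the hyperbolic picture of \cite{BB} and \cite{Ka}. We recall what we need. A point $z$ of the upper half plane $\mathbb H$ defines the central charge $(r,c,s)\mapsto2ncz-s-nrz^2$. A spherical vector of rank $r>0$ and slope $\mu$ defines a \emph{hole} $\mu+\sqrt{-1}/(r\sqrt n)$, and a \emph{slit}, which is the vertical segment from $\mu$ up to the hole. The slits are locally finite in $\mathbb H$, and we call their complement $\cU$. Stability conditions are taken in the distinguished component and modulo $\widetilde{GL}{}_2^+(\mathbb R)$.

\begin{itemize}
\item[(a)] The space of stability conditions is a covering space of the complement of the holes. Those for which all $\OO_x$ are stable of the same phase form a section $z\mapsto\sigma_z$ over $\cU$; see \cite{Br} Theorem 1.1 and Sections 10, 11.
\item[(b)] Let $E$ be a spherical bundle and $T_E$ its twist functor. When $z$ tends from the left to a general point of the slit of $E$, the objects $T_E(\OO_x)$ are stable of the same phase in the limit; see \cite{Br} Theorem 12.1.
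\item[(c)] A $\sigma_z$-stable object of nonzero rank with real central charge is a shift of a slope semistable vector bundle; see \cite{Br} Lemma 10.1 and Proposition 10.3.
\end{itemize}

The twist $T_E$ acts on $\mathbb H$ as the half turn about the hole of $E$, namely
$$s_E(z)=\mu-\frac{1}{nr^2(z-\mu)}.$$
We abbreviate $T_i=T_{E_i}$ and $s_i=s_{E_i}$, and we set $\xi_1:=s_3(\infty)=\mu_3$ and
$$\xi_2:=s_2(\xi_1)=\mu_2-\frac{3}{n(q+3)}=\mu_1+\frac{2q-3}{nq},\qquad\xi_3:=s_1(\xi_2)=\mu_1-\frac{1}{q(2q-3)}.$$
By the congruences at the start of Section 4, the denominators of $\xi_1,\xi_2,\xi_3$ are $3$, $n$ and $2q-3$.

\begin{lemma}\label{geodesics}
No slit starts at $\xi_2$ or at $\xi_3$. The open geodesic arcs joining the hole of $E_2$ to $\xi_1$ and $\xi_2$, and those joining the hole of $E_1$ to $\xi_2$ and $\xi_3$, lie in $\cU$.
\end{lemma}

\begin{proof}
The rank $r$ of a spherical vector divides $nc^2+1$, so it is prime to $n$ and equals the denominator of the slope. If this slope is at distance $i/(r\rho)$ from a fraction with denominator $\rho$, then $c\rho\equiv\pm i$ modulo $r$, and so
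\begin{equation}\label{divides}
r\ \text{ divides }\ ni^2+\rho^2.
\end{equation}
A slit at $\xi_2$ would have $r=n$, which is impossible. A slit at $\xi_3$ would have $r=2q-3$ dividing $n+q^2$, by (\ref{divides}) applied to $\mu_1$. But $4(n+q^2)\equiv27$ modulo $2q-3$, and $2q-3\geq5$ is prime to $3$.

Consider the arc from a fraction $\xi$ with denominator $\rho$ to a hole of rank $r_0$ and slope $\mu_0$, and write $|\xi-\mu_0|=k/(\rho r_0)$. Let a spherical vector of rank $r$ have slope $\mu$ strictly between $\xi$ and $\mu_0$. Then $i:=r\rho|\mu-\xi|$ and $j:=rr_0|\mu-\mu_0|$ are positive integers with $kr=ir_0+j\rho$. If $y$ is the height of the arc above $\mu$, the equation of the circle gives
$$\theta:=nr^2y^2=\frac{nij}{\rho r_0}+\frac{ir}{kr_0}.$$
We must show that $\theta>1$. For the arcs ending at $\xi_1$ and $\xi_3$ this is clear, since $\rho r_0$ equals $3(q+3)$ or $q(2q-3)$, and both are less than $n$.

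For the arc from $\xi_2$ to the hole of $E_2$ we have $(\rho,r_0,k)=(n,q+3,3)$, which gives $\theta=i(i+2qj)/9$. This exceeds $1$ unless $q=4$ and $i=j=1$. In that case $r=18$, and (\ref{divides}) would force $18$ to divide $n+1=48$.

For the arc from $\xi_2$ to the hole of $E_1$ we have $(\rho,r_0,k)=(n,q,2q-3)$. As $n=3q+k(q+3)$, there is a positive integer $l$ with $i+3j=lk$ and $r=lq+j(q+3)$. Then
$$\theta=\frac{i(l+3j)}{k}\geq\frac{i+3j}{k}=l.$$
So $\theta>1$ unless $i=l=1$. In that case $r=(2q-3)(q+4)/3$, and (\ref{divides}) would force $r$ to divide $n+1=2(q-1)(q+4)$. The quotient is $3+3/(2q-3)$, which is not an integer.
\end{proof}

\noindent\emph{Proof of Proposition \ref{resolution}.}
Let $\Phi$ be a composite of twists, acting on $\mathbb H$ by $\varphi$. Denote by $\Omega(\Phi)$ the set of $z\in\cU\cap\varphi^{-1}(\cU)$ with $\Phi(\sigma_z)=\sigma_{\varphi(z)}$. By (a), it is a union of connected components of $\cU\cap\varphi^{-1}(\cU)$. By (b), the set $\Omega(T_E)$ contains all points close to the hole of $E$ and to its right.

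Let $B_0=\{\mathrm{Im}\,z>N\}$ with $N\gg0$. The sets $B_1:=s_3(B_0)$, $B_2:=s_2(B_1)$ and $B_3:=s_1(B_2)$ are horoballs at $\xi_1,\xi_2,\xi_3$. They contain no holes, as half turns permute the holes. Only finitely many slits can cross a horoball which contains no hole. After increasing $N$, the first part of Lemma \ref{geodesics} thus gives $B_2,B_3\subseteq\cU$, while $B_1$ meets only the slit of $E_3$. Let $B_0^+:=B_0\cap\{\mathrm{Re}\,z>\mu_3\}$. Its image $B_1^-:=s_3(B_0^+)$ is the left half of $B_1$.

Moving upwards just to the right of the vertical ray above the hole of $E_3$, we find $B_0^+\subseteq\Omega(T_3)$. The two arcs of Lemma \ref{geodesics} at the hole of $E_2$ are exchanged by $s_2$. Hence the arc ending at $\xi_1$ lies in $\Omega(T_2)$, and so does $B_1^-$. In the same way $B_2\subseteq\Omega(T_1)$. Therefore $\Omega(T_2T_3)$ and $\Omega(T_1T_2T_3)$ contain $B_0^+$, and by connectedness they contain $B_0$. Applying (c) at points vertically above $\xi_2$ and $\xi_3$, we conclude that $T_2T_3(\OO_x)$ and $T_1T_2T_3(\OO_x)$ are shifts of slope semistable bundles.

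We have $T_3(\OO_x)=G_1[1]$, where $G_1$ is slope semistable of rank $9$ and slope $\mu_3>\mu_2$. Thus $\Ext^2(E_2,G_1)=0$, and $T_2(G_1)$ has cohomology only in degrees $-1$ and $0$. Since $\chi(E_2,G_1)=2q$, its rank is $9-2q(q+3)=-n<0$. Being a shifted bundle, it equals $G_2[1]$ for a slope semistable bundle $G_2$. This gives the second sequence and the vanishing of $\Ext^1(E_2,G_1)$.

The slope of $G_2$ is $\xi_2>\mu_1$, and $\chi(E_1,G_2)=6q-6$. Hence $T_1(G_2)$ has rank $n-q(6q-6)=-(2q-3)^2<0$. The same argument gives the remaining assertions.\hfill$\Box$

\vskip 5pt

Put $E:=E_1\oplus E_2\oplus E_3$ and $A:=\End(E)$. The algebra $A=\CC^3\oplus V\oplus W\oplus U$ is determined by $t_S$. By the Koszul computations of Section 2, a complex (\ref{complex}) is the same as a pair of maps $V\otimes\CC^q\to\CC^{q+3}$ and $W\otimes\CC^{q+3}\to\CC^3$ whose composite factors through $t_S$. Passing to duals, we identify $\cM(\Gamma)$ with the algebraic space of right $A$-modules of dimension vector $(q,q+3,3)$ having only scalar endomorphisms. The complex (\ref{fibres}) corresponds to the module
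$$M_x:=\Hom(E,\OO_x).$$

\begin{proposition}\label{open}
The assignment $x\mapsto M_x$ defines an open embedding $S\hookrightarrow\cM(\Gamma)$.
\end{proposition}

\begin{proof}
Let $P_i:=\Hom(E,E_i)$ be the indecomposable projective $A$-modules. We claim that the exact sequence
$$E_1^{\oplus(6q-6)}\longrightarrow E_2^{\oplus2q}\longrightarrow E_3^{\oplus3}\longrightarrow\OO_x\longrightarrow0$$
remains exact after applying $\Hom(E_i,-)$. For $i=3$ this is immediate. For $i=2$ it follows from $\Ext^1(E_2,G_1)=0$. For $i=1$ we use $\Ext^1(E_1,G_2)=0$ and $\Ext^1(E_1,G_1)=0$. The latter group lies between $\Ext^1(E_1,E_2^{\oplus2q})=0$ and $\Ext^2(E_1,G_2)=0$.

We obtain the first three terms of a projective resolution of $M_x$. Since $\Hom_A(P_i,M_y)=\Hom(E_i,\OO_y)$, the natural maps
$$\Ext^k_S(\OO_x,\OO_y)\longrightarrow\Ext^k_A(M_x,M_y)$$
are isomorphisms for $k=0,1$. So $x\mapsto M_x$ is an injective morphism to $\cM(\Gamma)$ which is bijective on tangent spaces. As $S$ is smooth, this morphism is \'etale, hence an open embedding.
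\end{proof}

We now single out the component of $\cM(\Gamma)$ containing $S$. A point $\gamma=([f],[h])\in\Gamma$ defines the right $A$-modules
$$N'_\gamma:=\coker\bigl(P_2\xrightarrow{h}P_3\bigr),\qquad N''_\gamma:=\coker\bigl(\Hom(E_2,E)\xrightarrow{f}\Hom(E_1,E)\bigr)^\vee.$$
They depend only on $A$ and $\gamma$.

\begin{proposition}\label{torelli}
A general extension of $N''_\gamma$ by $N'_\gamma$ is isomorphic to $M_x$ for some $x\in S$. Consequently, two very general surfaces whose tensors lie in the same $\mathbf G$-orbit are isomorphic.
\end{proposition}

\begin{proof}
Split the sequence of Proposition \ref{fourterm} into
$$0\to E_1\to E_2\to Q\to0\quad\text{and}\quad0\to Q\to E_3\to\OO_p\to0.$$
Apply $\Hom(E,-)$ and recall that $\Ext^1(E,E)=0$. We get an exact sequence
$$0\longrightarrow N'_\gamma\longrightarrow M_p\longrightarrow\Ext^1(E,Q)\longrightarrow0.$$
Here $\Ext^1(E,Q)$ is the kernel of $\Ext^2(E,E_1)\to\Ext^2(E,E_2)$, which is $N''_\gamma$ by Serre duality. By Proposition \ref{open}, the extensions isomorphic to some $M_x$ form an open subset of $\Ext^1_A(N''_\gamma,N'_\gamma)$. We have just shown that it is nonempty.

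If $S$ and $S'$ have the same tensor, the two corresponding open subsets of this vector space meet. So $S$ and $S'$ share a nonempty open subset of $\cM(\Gamma)$. Birational $K3$ surfaces are isomorphic, and the isomorphism respects the polarizations because the Picard number is $1$.
\end{proof}

\begin{lemma}\label{stabilizer}
The stabilizer of $t_S$ in $\mathbf G$ has dimension $2$.
\end{lemma}

\begin{proof}
The stabilizer acts on $A$, hence on $\cM(\Gamma)$. Its Lie algebra induces vector fields on the open subspace $S$, and these vanish. So an element $\phi$ of the identity component fixes every point of $S$. The family of modules $\{M_x\}_{x\in S}$ and its twist by $\phi$ then differ by a line bundle $\mathcal L$ on $S$. As $E_i\otimes\mathcal L\cong E_i$, this line bundle is trivial. Thus $\phi$ is induced by automorphisms of $E_1,E_2,E_3$, which are scalars. Hence $\phi=(\lambda,\lambda',\lambda\lambda')$ with $\lambda,\lambda'\in\CC^*$.
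\end{proof}

\section{The birational model of $\F_g$}

\noindent\emph{Proof of Theorems \ref{main1} and \ref{main2}.}
Let $\cK\subseteq\cT$ be the closure of the union of the orbits $\mathbf G\cdot t_S$, for $S$ very general. It is irreducible, because $\mathfrak B$ and $\mathbf G$ are. The orbit of $t_S$ depends only on $(S,H)$, so we obtain a dominant rational map
$$\F_g\dashrightarrow\cK/\mathbf G.$$
By Proposition \ref{torelli} it is injective on very general points, hence birational. Lemma \ref{stabilizer} now gives
$$\dim\cK=19+(\dim\mathbf G-2)=\dim\mathbf G+17.$$

Since $\cK$ is closed in $\cT$ and stable under scalars, Proposition \ref{limit} shows that $J\in\cK$. By Proposition \ref{fourterm} and semicontinuity, $\cK$ lies in the locus $\{h^0(\Gamma_t,L)>0\}$, which coincides with $\cZ$ near $J$. Comparing with Theorem \ref{tangent}, we find
$$\dim\mathbf G+17=\dim\cK\leq\dim_J\cZ\leq\dim T_J\cZ\leq\dim\mathbf G+17.$$
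Therefore $\cZ$ is smooth at $J$, and $\cK\cap\cZ$ is its only irreducible component through $J$. In view of the dictionary between tensors and curves in Section 2, this proves Theorem \ref{main1}. Theorem \ref{main2} follows from Propositions \ref{fourterm} and \ref{open}.\hfill$\Box$

\vskip 5pt

\noindent\emph{Proof of Corollary \ref{small}.}
The codimension of $\cK$ in $\cT$ is $2q^2+6q-30$. It equals $26$ for $q=4$ and $50$ for $q=5$, and in both cases this is the arithmetic genus of $\Gamma$. That $\F_{72}$ is of general type is part of the main theorem of \cite{GHS}.\hfill$\Box$

\begin{remark}
For $t\in\cT$, the Koszul complex gives $H^0(\OO_{\Gamma_t}(q,0))=\Sym^qV^\vee$ and $H^0(\OO_{\Gamma_t}(0,3))=\Sym^3W^\vee$. Each $t\in\cZ$ therefore determines, up to a scalar, an isomorphism $\Sym^qV\cong\Sym^3W$. For $t=J$ it is an isomorphism of $SL(2)$-modules, as in Hermite's reciprocity law. On a very general $K3$ surface of genus $g$ it takes the form
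$$\Sym^q\Hom(E_1,E_2)\cong\Sym^3\Hom(E_2,E_3).$$
\end{remark}

\end{document}
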